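\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
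\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The closure of the Robin Laplacians]{The closure of the Robin Laplacians on perforated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all resolvent limits of uniformly semibounded Robin Laplacians on subdomains of a compact Riemannian manifold of dimension at least three. They are exactly the operators whose heat semigroup preserves positivity and whose wave equation propagates with speed at most one. Each of them is reached by removing small balls and imposing the Robin parameter $\pm\alpha$, for any fixed $\alpha>0$. If the limit has compact resolvent, the convergence can be taken in norm, so that all eigenvalues converge.

On surfaces this characterisation is false. In every dimension, however, we reach every Schr\"odinger operator with a distributional potential whose form is semibounded and closable. These results extend a theorem of Lo for potentials in $L^{d/2}$, or $L\log L$ on surfaces.
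\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix a closed connected Riemannian manifold $(X,g)$ of dimension $d\ge2$ and a domain $M\subseteq X$ with Lipschitz boundary. The case $M=X$ is allowed, and every bounded Lipschitz domain in a complete manifold arises in this way. Given a Lipschitz open set $\Omega\subseteq M$, a set $\Gamma'\subseteq\partial\Omega$ and $\sigma\in L^\infty(\partial\Omega\setminus\Gamma')$, consider the eigenvalue problem
\[
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
u=0&\text{on }\Gamma',\\
\partial_{\mathbf n}u+\sigma u=0&\text{on }\partial\Omega\setminus\Gamma'.
\end{cases}
\]
Its quadratic form is $\int_\Omega|\nabla f|^2+\int_{\partial\Omega\setminus\Gamma'}\sigma f^2\,dA$, defined on the closure in $W^{1,2}(\Omega)$ of the smooth functions vanishing on $\Gamma'$. We call the associated operator a \emph{Robin Laplacian in $M$}.

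On $\partial M$ we fix, once and for all, a Dirichlet part $\Gamma\subseteq\partial M$ and a Robin parameter $\Sigma\in L^\infty(\partial M\setminus\Gamma)$. Schr\"odinger operators $-\Delta+V$ on $M$ carry these boundary conditions unless we say otherwise. For $\alpha>0$, an \emph{$\alpha$-perforated Laplacian} is a Robin Laplacian on $\Omega=M\setminus T$, where $T$ is a finite union of disjoint closed geodesic balls in the interior of $M$. The conditions on $\partial M$ are the fixed ones, and on each sphere $\sigma$ equals either $\alpha$ or $-\alpha$.

\subsection{Limits of Robin problems}
Lo \cite[Theorems 1.4 and 1.5]{lo} proved that the eigenvalues of $-\Delta+V$ are limits of those of $\alpha$-perforated Laplacians, provided that $V\in L^{d/2}(M)$ if $d\ge3$, or $V\in L\log L(M)$ if $d=2$. We ask for the full set of operators that can be approximated in this way. Since the domains vary, we must allow operators that are not densely defined.

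\begin{dfn}[Operators and their limits]
An \emph{operator} $H$ is given by a closed semibounded quadratic form $q$ on $L^2(M)$, equal to $+\infty$ off its domain. It is self-adjoint in the closure of that domain, and its resolvents and semigroup are extended by zero on the orthogonal complement.

We say that $H$ is the \emph{limit} of $H_n$, and write $H_n\to H$, if for some $c$ all these operators are bounded below by $-c$ and $(H_n+c+1)^{-1}\to(H+c+1)^{-1}$ strongly. If the resolvents converge in operator norm, $H$ is the \emph{norm limit} of $H_n$.
\end{dfn}

Two conditions decide the question. Distances are intrinsic distances in $M$.
\begin{itemize}
\item[\textbf{(P)}] \emph{Positivity.} If $f\ge0$, then $e^{-tH}f\ge0$ for all $t>0$.
\item[\textbf{(S)}] \emph{Speed at most one.} There is $c\in\R$ such that, for all $t>0$ and $r\ge0$,
\[
|\ip{e^{-tH}f}{h}|\le e^{ct-r^2/4t}\norm f\norm h
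\qquad\text{whenever }\dist(\supp f,\supp h)\ge r .
\]
\end{itemize}
Condition (S) is the Davies--Gaffney estimate. It is equivalent to propagation with speed at most one for the wave equation of $H+c$; see Proposition~\ref{prop:CS}.

\begin{thm}[The closure of the Robin Laplacians]\label{thm:main}
Let $d\ge3$ and $\alpha>0$. The following properties of an operator $H$ are equivalent.
\begin{enumerate}[(i)]
\item $H$ satisfies \textup{(P)} and \textup{(S)}.
\item $H$ is a limit of Robin Laplacians in $M$.
\item $H$ is a limit of $\alpha$-perforated Laplacians $H_n$ whose holes have total volume tending to zero.
\item $H$ is a limit of Schr\"odinger operators with smooth potentials.
\end{enumerate}
If these hold and $H$ has compact resolvent, then the limits in \textup{(iii)} and \textup{(iv)} can be taken in norm. In particular $\lambda_k(H_n)\to\lambda_k(H)$ for every $k$.
\end{thm}

No hypothesis can be dropped from the last statement, since a norm limit of compact operators is compact. In (ii) the domains and the parameters are arbitrary, so nothing is gained by using holes of other shapes or other values of $\sigma$. As the set of limits does not depend on $\alpha$, one may also prescribe any sequence $\alpha_n>0$ in (iii).

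\begin{rmk}
The limits need not be Schr\"odinger operators. Let $M$ be closed, and let $g'$ be another smooth metric. Regard $-\Delta_{g'}$ as an operator on $L^2(M,g)$ by multiplying functions by the square root of the ratio of the volume densities. By Varadhan's short-time asymptotics, it satisfies (S) if and only if $g'\ge g$. So for $d\ge3$ the Laplacian of $g'$ is a norm limit of $\alpha$-perforated Laplacians of $(M,g)$ exactly when $g'\ge g$. Degenerate diffusions and permeable membranes along hypersurfaces give further examples.
\end{rmk}

\subsection{Singular potentials and surfaces}
For Schr\"odinger operators, the integrability assumption in Lo's theorem can be removed in every dimension. Let $\mathcal D$ consist of the restrictions to $M$ of the smooth functions on $X$ that vanish near $\overline\Gamma$.

\begin{thm}[Distributional potentials]\label{thm:singular}
Let $d\ge2$ and $\alpha>0$. Let $V$ be a real distribution on $X\setminus\overline\Gamma$ supported in $\overline M$. Suppose that
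\[
q_V(f)=\int_M|\nabla f|^2+\int_{\partial M\setminus\Gamma}\Sigma f^2\,dA+V(f^2),\qquad f\in\mathcal D,
\]
is bounded below and closable. Then the operator of its closure is a limit of $\alpha$-perforated Laplacians whose holes have total volume tending to zero. It is a norm limit if it has compact resolvent. If $M$ is closed and $V\ge0$, the parameter can be taken to be $+\alpha$ on every hole.
\end{thm}

The restriction on the dimension in Theorem~\ref{thm:main} is nevertheless necessary.

\begin{thm}[An obstruction on surfaces]\label{thm:surface}
If $d=2$, there is an operator with compact resolvent which satisfies \textup{(P)} and \textup{(S)} but is not a limit of Robin Laplacians in $M$.
\end{thm}

We do not have an intrinsic description of the set of limits on surfaces.

\subsection{Background}
That fine perforations produce a potential goes back to Marchenko and Khruslov and to Cioranescu and Murat \cite{cm} for the Dirichlet condition, and to Kaizu \cite{kaizu} for the Robin condition. Operator estimates and other scalings for Robin holes are studied in \cite{kp,borisov,ccz}. Lo \cite{lo} treated prescribed sign-changing potentials on manifolds, building on Girouard and Lagac\'e \cite{gl}. Some operators outside Lo's class are known to be limits by special constructions. Point interactions are obtained from one Robin hole with a diverging parameter in \cite{be} and from potentials in \cite{ns}, and the one-dimensional $\delta'$-interaction is obtained from potentials in \cite{enz}.

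Two earlier closure theorems are the models for ours. Dal Maso and Mosco \cite{dm} identified the limits of Dirichlet problems as the operators $-\Delta+\mu$ with $\mu$ a non-negative capacitary measure. Camar-Eddine and Seppecher \cite{cs} showed that for $d\ge3$ the Mosco closure of the energies $\int a|\nabla f|^2$ consists of Dirichlet forms and contains all those that vanish on constants. We borrow from them the use of thin conducting fibres to produce prescribed couplings. In their problem conductivity is free, and the limits may be nonlocal. In ours the same weight is both conductivity and mass. This is the origin of (S), and the main difficulty is to reach its sharp constant, which fibres alone cannot do.

\subsection{Plan of the paper}
Section~\ref{sec:notation} collects conventions and known results. In Section~\ref{sec:robin} we reduce Theorem~\ref{thm:main} to Proposition~\ref{prop:main}, a statement about Schr\"odinger operators on closed manifolds. That proposition is proved in Section~\ref{sec:core}. Theorems~\ref{thm:singular} and~\ref{thm:surface} are proved in Section~\ref{sec:last}.

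\section{Notation and conventions}\label{sec:notation}

Functions are real-valued. Integrals without a specified measure are taken with respect to volume, and $\norm\cdot$ and $\ip\cdot\cdot$ refer to $L^2$. The value of $C$ may change from line to line.

\subsection{Convergence of forms}
If $H_n\to H$, then the semigroups converge strongly, being continuous functions of the resolvents. If moreover $H_n\ge0$ and $f_n\rightharpoonup f$, then $q(f)\le\liminf q_n(f_n)$; see \cite{mosco}. Both notions of convergence are metrisable on operators with a common lower bound, and norm convergence implies convergence of the bottom of the spectrum. This justifies the diagonal arguments below.

\begin{lem}[Criterion for convergence]\label{lem:criterion}
Let $H\ge1$ and $H_n\ge0$. Let $(h_i)$ have dense span in $L^2(M)$, and put $u_i=H^{-1}h_i$. Suppose that for each $i$:
\begin{itemize}
\item[\textup{(R)}] there are $f_n\to u_i$ with $\limsup q_n(f_n)\le q(u_i)$;
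\item[\textup{(L)}] $\liminf\,(q_n(f_n)-2\ip{h_i}{f_n})\ge-q(u_i)$ for every bounded sequence $(f_n)$.
\end{itemize}
Then $H_n\to H$. The convergence is in norm if $H$ has compact resolvent and
\begin{itemize}
\item[\textup{(C)}] every weakly null sequence with $\sup_n q_n(f_n)<\infty$ tends to zero in norm.
\end{itemize}
\end{lem}

\begin{proof}
Write $R_n=(H_n+1)^{-1}$ and $R=(H+1)^{-1}$. The function $R_n(h_i+u_i)$ minimises $q_n(f)-2\ip{h_i}f+\norm{f-u_i}^2$. By (R) the minimum is at most $-q(u_i)+o(1)$, so (L) forces $R_n(h_i+u_i)\to u_i=R(h_i+u_i)$. The functions $(1+H^{-1})h_i$ have dense span, whence $R_n\to R$ strongly.

For norm convergence it now suffices to show that $(R_n-R)f_n\to0$ for weakly null $f_n$. We have $Rf_n\to0$ by compactness. The sequence $R_nf_n$ is weakly null and has bounded energy, so it tends to zero by (C).
\end{proof}

Note that (L) holds whenever $f_n\rightharpoonup f$ implies $q(f)\le\liminf q_n(f_n)$. We also use two standard facts. For a Robin Laplacian or a Schr\"odinger operator, and smooth functions with $\chi^2+\tilde\chi^2=1$,
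\begin{equation}\label{eq:IMS}
q(\chi f)+q(\tilde\chi f)=q(f)+\int(|\nabla\chi|^2+|\nabla\tilde\chi|^2)f^2 .
\end{equation}
If $H$ is a Schr\"odinger operator and $U\subseteq M$ is a Borel set, then as $k\to\infty$ the operators $H+k\one_U$ converge in norm to the operator of $q$ restricted to functions vanishing on $U$. Indeed, their resolvents are compact and decrease.

\subsection{Analytic tools}

\begin{prop}[Sikora \cite{sikora}; see {\cite[Theorem 3.4]{cosi}}]\label{prop:CS}
A non-negative self-adjoint operator $H$ on $L^2$ of a metric measure space satisfies \textup{(S)} with $c=0$ if and only if $\ip{\cos(s\sqrt H)f}h=0$ whenever $f$ and $h$ are supported in open sets at distance greater than $|s|$.
\end{prop}

On a closed manifold with $\mathrm{Ric}\ge-\kappa$, where $\kappa\ge0$, the heat semigroup satisfies the Bakry--\'Emery inequalities \cite{bgl}
\begin{equation}\label{eq:BE}
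|\nabla e^{t\Delta}\eta|^2\le e^{2\kappa t}e^{t\Delta}|\nabla\eta|^2,\qquad
e^{t\Delta}(\eta^2)-(e^{t\Delta}\eta)^2\le2te^{2\kappa t}e^{t\Delta}|\nabla\eta|^2 .
\end{equation}

The next lemma is a simple case of Allard's strong constancy lemma \cite{allard}; compare \cite{dpr}. Here $\B$ is the open unit ball of $\R^d$.

\begin{lem}[Compactness]\label{lem:allard}
Let $f_n$ be uniformly bounded on $\B$, with $\nabla f_n=\sigma_n+\dv F_n$. Suppose that the measures $\sigma_n$ have bounded total variation and that $F_n\to0$ in $L^1$. Then $(f_n)$ is precompact in $L^1(\B)$.
\end{lem}

\begin{proof}
For $\chi\in C_c^\infty(\B)$ we have $\nabla(\chi f_n)=\sigma_n'+\dv(\chi F_n)$ with bounded measures $\sigma_n'$. Convolve with the gradient of the Newtonian kernel. This writes $\chi f_n$ as the sum of a sequence precompact in $L^1_{\rm loc}$ and a Calder\'on--Zygmund transform of $\chi F_n$. The latter tends to zero in measure by the weak $(1,1)$ inequality. So $(\chi f_n)$ is precompact in measure, and it is uniformly bounded.
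\end{proof}

Finally, since $\partial M$ is Lipschitz, there is a smooth vector field $Z$ on $X$ which is uniformly transverse to $\partial M$ and points inwards. The flow of $Z$, and that of every field uniformly close to $Z$, maps $\overline M$ into $M$ for small positive times.

\section{From Schr\"odinger operators to Robin problems}\label{sec:robin}

\subsection{The homogenisation construction}
The following is the case of bounded potentials in Lo's theorem, in resolvent form. The choice of radii is the one in \cite{lo}. We include a short proof.

\begin{prop}[Perforating a bounded potential]\label{prop:perforate}
Let $d\ge2$, $\alpha>0$ and $V\in L^\infty(M)$. Then $-\Delta+V$ is a norm limit of $\alpha$-perforated Laplacians whose holes have total volume tending to zero. If $V\ge0$, only the parameter $+\alpha$ is needed.
\end{prop}

\begin{proof}
Convergence of potentials in $L^d$ gives convergence in norm of the forms on $W^{1,2}(M)$. So we may take $V$ smooth on $\overline M$. Choose finitely many disjoint closed balls $B(x_l,R_l)$ in the interior of $M$, with $R_l\le\eps$, which cover all but $\eps$ of the volume. Remove the concentric balls of radii $r_l$ given by
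\[
\alpha\,d\,r_l^{d-1}=|V(x_l)|R_l^d ,
\]
and put $\sigma=\alpha\operatorname{sign}V(x_l)$ on their boundaries. There is no hole if $V(x_l)=0$. Since $r_l/R_l\le C\eps^{1/(d-1)}$, the holes $T$ have total volume tending to zero.

In Euclidean space, integration along rays gives
\[
\Big|\fint_{\partial B_r}F-\fint_{B_R}F\Big|\le C\int_{B_R}\max(r,|z|)^{1-d}|\nabla F|\,dz .
\]
Apply this to $F=f^2$ in normal coordinates at $x_l$. With Euclidean measures, we get
\[
\Big|\int_{\partial B_{r_l}}\sigma f^2-V(x_l)\int_{B_{R_l}}f^2\Big|\le C\int_{B_{R_l}}\omega|f||\nabla f|,\qquad \omega=|V(x_l)|R_l^d\max(r_l,|z|)^{1-d}.
\]
Set $\omega=0$ off the balls. Then $\omega\le\alpha d$ and $\int_M\omega\le C\eps$, so $\omega\to0$ in $L^{d+1}$. By the H\"older and Sobolev inequalities, the right-hand sides sum to $o(1)\norm f^2_{W^{1,2}}$. In particular $\int_{\partial T}f^2\le C\norm f^2_{W^{1,2}}$. Restoring the Riemannian measures, replacing $V(x_l)$ by $V$ and adding the uncovered set also cost $o(1)\norm f^2_{W^{1,2}}$. Hence
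\begin{equation}\label{eq:formconv}
\Big|\int_{\partial T}\sigma f^2\,dA-\int_MVf^2\Big|\le o(1)\norm f^2_{W^{1,2}(M)} .
\end{equation}

Rescaling an extension operator from the annulus $\{1<|z|<2\}$ which preserves constants gives extensions $f\mapsto\hat f$ over the holes with
\[
\norm{\nabla\hat f}\le C\norm{\nabla f}_{L^2(M\setminus T)},\qquad
\norm{\hat f}\le C\norm f_{L^2(M\setminus T)}+C\eps\norm{\nabla f}_{L^2(M\setminus T)} .
\]
By \eqref{eq:formconv} and the trace inequality on $\partial M$, after a fixed constant is added the perforated forms dominate $C^{-1}\norm{\hat f}^2_{W^{1,2}(M)}$. Now apply Lemma~\ref{lem:criterion}. Restriction to $M\setminus T$ gives (R). Rellich's theorem, compactness of the trace on $\partial M$, \eqref{eq:formconv} and weak lower semicontinuity give (L) and (C).
\end{proof}

\subsection{Necessity of the two conditions}

\begin{prop}\label{prop:necessary}
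For $d\ge2$, every limit of Robin Laplacians in $M$ satisfies \textup{(P)} and \textup{(S)}.
\end{prop}

\begin{proof}
Both conditions pass to limits if $c$ is fixed. So let $H\ge-c$ be a Robin Laplacian. Since $q(|f|)=q(f)$, the Beurling--Deny criterion gives (P). For (S) we follow Davies \cite{davies}. If $|\nabla\psi|\le L$ and $f_t=e^{-tH}f$, then
\[
\frac d{dt}\norm{e^\psi f_t}^2=-2q(e^\psi f_t)+2\int|\nabla\psi|^2e^{2\psi}f_t^2\le2(c+L^2)\norm{e^\psi f_t}^2 .
\]
With $\psi=L\dist(\cdot,\supp f)$ we get $|\ip{f_t}h|\le e^{(c+L^2)t-Lr}\norm f\norm h$. Take $L=r/2t$.
\end{proof}

\subsection{Reduction to closed manifolds}
The main theorem follows from the next statement.

\begin{prop}\label{prop:main}
Let $M$ be closed and $d\ge3$. Let $H$ satisfy \textup{(P)}, and \textup{(S)} with $c=-1$. Then there are Schr\"odinger operators $H_n\ge0$ with bounded potentials which satisfy \textup{(R)} and \textup{(L)} for some family $(h_i)$ with dense span. If $H$ has compact resolvent, they can be chosen to satisfy \textup{(C)} as well.
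\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}]
Proposition~\ref{prop:perforate} gives (iv)$\Rightarrow$(iii), together with its version for norm limits. The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) is Proposition~\ref{prop:necessary}. It remains to prove (i)$\Rightarrow$(iv), in norm when the resolvent is compact. Bounded potentials suffice, as they can be smoothed afterwards. For closed $M$ we add a constant to $H$ and apply Proposition~\ref{prop:main} and Lemma~\ref{lem:criterion}.

Let $\partial M\ne\varnothing$, and add a constant so that $c=-2$. Let $\Phi_s$ be the flow of $Z$, which is $e^{Cs}$-Lipschitz, and let $U_s$ be the positive unitary operator that it induces on $L^2(X)$. For small $s>0$, the operator $H^s=e^{-2Cs}U_sHU_s^*$ satisfies (P), and (S) with $c=-1$, on the closed manifold $X$. Since $U_s\to1$ strongly, $H^s\to H$ as $s\to0$, and in norm if the resolvent is compact. So it suffices to approximate $H^s$.

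Let $q_n$ be the forms on $X$ provided by Proposition~\ref{prop:main} for $H^s$. Restrict them to functions vanishing outside $M'=\Phi_{s/2}(M)$. Conditions (L) and (C) persist, since the forms increase. The form domain of $H^s$ consists of functions supported in the compact set $\Phi_s(\overline M)\subset M'$. So (R) also persists, by \eqref{eq:IMS} with $\chi\in C_c^\infty(M')$ equal to one near that set. Finally, each restricted operator is the norm limit, as $k\to\infty$, of the Schr\"odinger operators on $M$ with the same potential plus $k\one_{M\setminus M'}$.
\end{proof}

\section{Approximation by Schr\"odinger operators}\label{sec:core}

In this section $M$ is closed, and $H$ is as in Proposition~\ref{prop:main}. In particular $H\ge1$.

\subsection{Heuristics}
For a smooth weight $\rho>0$, the operator $H_\rho=-\Delta+(\Delta\sqrt\rho+1)/\sqrt\rho$ has the form
\begin{equation}\label{eq:gs}
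q_\rho(\sqrt\rho\,\eta)=\int\rho|\nabla\eta|^2+\int\sqrt\rho\,\eta^2 .
\end{equation}
We look for $\rho$ close in $L^1$ to $(H^{-1}1)^2$. A thin wire of length $\ell$ and conductance $c$ adds mass $c\ell^2$ to $\rho$. Very short wires are therefore free. On the other hand, a wire conducts in one direction only, so a network of wires imitating $-\Delta$ is $d$ times too heavy. All transport over positive distances must be done by the bulk.

To separate the two mechanisms, we take finitely many solutions $v_1,\dots,v_N$ of the transformed equation and lift their currents to $M\times\R^N$. Motion in the $\R^N$ directions covers no distance in $M$, so it can be done by short wires. We show that the remaining motion can be carried by the graph of one smooth map. We then find the wires by duality and insert them into the weight.

\subsection{The lifted currents}
Write $P_t=e^{-tH}$. As $t\to0$, $P_t$ tends strongly to the projection onto the closure of the form domain. By (S) this projection does not enlarge supports, so it is multiplication by $\one_E$ for a measurable set $E$. If $E$ is null, the operators $-\Delta+n$ prove Proposition~\ref{prop:main}. We assume that it is not.

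Put $\phi=H^{-1}1\ge0$ and $dm=\phi^2\,d\mathrm{vol}$. Then $\phi=0$ off $E$. Also $\phi>0$ almost everywhere on $E$, because $\int_U\phi\ge\ip{H^{-1}\one_U}{\one_U}>0$ if $U\subseteq E$ has positive volume. We have $\phi-P_t\phi=\int_0^tP_s1\,ds\ge0$.

Fix a sequence $(h_i)$ with dense span and $|h_i|\le1$. By (P), $u_i=H^{-1}h_i$ satisfies $|u_i|\le\phi$. Define
\[
v_i=u_i/\phi,\qquad \nu_i=(h_i-v_i)\phi,\qquad e_i=\int v_i\nu_i ,
\]
with $v_i=0$ off $E$. Then
\begin{equation}\label{eq:energy}
q(u_i)=e_i+\int\phi v_i^2 .
\end{equation}
Fix $N$, and write $v=(v_1,\dots,v_N)$, $\nu=(\nu_1,\dots,\nu_N)$ and $Y=[-2,2]^N$. Let $\mu$ be the image of $m$ under $F(x)=(x,v(x))$. Constants may depend on $M$, $H$ and $N$. For a function $\eta$ on $M$ we write $[\eta](a,b)=\eta(a)-\eta(b)$.

By (P) there is a symmetric finite measure $\pi_t\ge0$ on $M\times M$ with
\[
\int f(a)h(b)\,d\pi_t=\ip{P_t(\phi f)}{\phi h}
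\]
for bounded Borel functions $f,h$. Its marginals are at most $m$.

\begin{lem}[Moment bounds]\label{lem:moments}
If $\psi$ is $L$-Lipschitz and $f$ is bounded, then
\[
\int[\psi]^2f(a)f(b)\,d\pi_t\le2tL^2\int f^2\,dm,\qquad \int[\psi]^4\,d\pi_t\le12t^2L^4m(M).
\]
\end{lem}

\begin{proof}
Consider the entire function
\[
\Theta_s(z)=\int e^{-iz\psi}\phi f\,\cos(s\sqrt H)(e^{iz\psi}\phi f).
\]
It is bounded by $\int f^2dm$ on $\R$. Split $\phi f$ along thin level strips of $\psi$ and apply Proposition~\ref{prop:CS} on $L^2(E)$. This shows that $\Theta_s$ has exponential type at most $L|s|$. Bernstein's inequality \cite[Chapter 11]{boas} gives $|\Theta_s^{(k)}(0)|\le(L|s|)^k\int f^2dm$. The average of $\Theta_s(z)$ over a centred Gaussian $s$ of variance $2t$ is $\int e^{iz[\psi]}f(a)f(b)\,d\pi_t$. Take $k=2$ and $k=4$.
\end{proof}

\begin{lem}[Conservation law]\label{lem:current}
There are vector fields $j_1,\dots,j_N\in L^2(m)$ and a finite symmetric matrix-valued measure $B$ on $M\times[-1,1]^N$ such that
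\begin{equation}\label{eq:schur}
B\ge(j_i\cdot j_k)_{ik}\,\mu
\end{equation}
and, for all $\psi\in C^1(M\times Y)$,
\begin{equation}\label{eq:law}
\int j_i\cdot\nabla_x\psi\,d\mu+\sum_k\int\partial_{y_k}\psi\,dB_{ik}=\int\psi(x,v)\,\nu_i .
\end{equation}
\end{lem}

\begin{proof}
Embed $M$ isometrically in $\R^D$. Define positive semidefinite matrix-valued measures $A_t$ on $\R^D\times\R^N$ by
\[
\int\theta\,dA_t=\frac1{2t}\int[F]\otimes[F]\int_0^1\theta(F(b)+s[F])\,ds\,d\pi_t .
\]
For bounded $\eta$, the symmetry of $\pi_t$ gives
\begin{equation}\label{eq:polar}
\frac1{2t}\int[v_i][\eta]\,d\pi_t=\frac1t\ip{u_i-P_tu_i}{\phi\eta}-\int v_i\eta\phi\,\frac{\phi-P_t\phi}t\;\longrightarrow\;\int\eta\,\nu_i
\end{equation}
as $t\to0$. By Lemma~\ref{lem:moments} and \eqref{eq:polar} with $\eta=v_i$, the measures $A_t$ are bounded. Let $A$ be a weak limit along a sequence $t\to0$. Pairs with $|a-b|>\delta$ have $\pi_t$-measure $O(t^2\delta^{-4})$, so $A$ is supported in $M\times[-1,1]^N$.

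Let $\theta\ge0$ be continuous. In the $\R^D\times\R^D$ block of $\int\theta\,dA_t$, replace the inner integral by $\sqrt{\theta(F(a))\theta(F(b))}$. For any $\delta>0$, the error is at most
\[
\frac1{t}\int|a-b|^2\big(\delta+C_\delta|[F]|\big)\,d\pi_t\le C\delta+C'_\delta\sqrt t ,
\]
by the Cauchy--Schwarz inequality and the fourth moment bound. The second moment bound, with linear $\psi$ and $f=\sqrt{\theta\circ F}$, now shows that this block of $A$ is at most $\mu$ times the identity.

Since $A\ge0$, it follows that its mixed block has the form $(j_1,\dots,j_N)\mu$, and that its $\R^N\times\R^N$ block $B$ satisfies \eqref{eq:schur}, by the Schur complement inequality. Replace each $j_i$ by its part tangent to $M$; this preserves \eqref{eq:schur}. Extend $\psi$ so that it is constant in the normal directions near $M$. Pairing $\nabla\psi$ with the column of $A_t$ that corresponds to $y_i$ gives $\frac1{2t}\int[v_i][\psi\circ F]\,d\pi_t$. So \eqref{eq:polar} yields \eqref{eq:law}.
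\end{proof}

\subsection{Reduction to a single graph}
A map $\Psi:M\times Y\to\R^N$ is \emph{monotone} if $(\Psi(x,y)-\Psi(x,y'))\cdot(y-y')\ge0$ for all $x,y,y'$. A \emph{test map} is a monotone, $1$-Lipschitz map of class $C^1$. For a bounded Borel function $\chi$ on $M\times Y$, put
\[
\A(\chi,\Psi)=\sum_i\int\chi\,j_i\cdot\nabla_x\Psi_i\,d\mu+\sum_{i,k}\int\chi\,\partial_{y_k}\Psi_i\,dB_{ik}.
\]
If $\chi\ge0$ and $\Psi$ is a test map, then monotonicity and \eqref{eq:schur} give
\begin{equation}\label{eq:mono}
\A(\chi,\Psi)\ge\int\chi\Big(\sum_ij_i\cdot\nabla_x\Psi_i+\sum_{i,k}(j_i\cdot j_k)\,\partial_{y_k}\Psi_i\Big)d\mu\ge-\int\chi\sum_i|j_i|\,d\mu .
\end{equation}
We call a map \emph{piecewise smooth} if it is smooth, with bounded gradient, on finitely many disjoint open sets which cover its domain up to a null set. For such a map $w$ with values in $Y$, write
\[
G_w\Psi=\sum_i\nabla w_i\cdot\nabla\big(\Psi_i(x,w(x))\big).
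\]

\begin{lem}[Local replacement]\label{lem:local}
For almost every $x_0\in E$ and every $\eps>0$, there are arbitrarily small balls $U$ centred at $x_0$, and piecewise smooth maps $w:U\to Y$, such that $\fint_U|w-v|\le\eps$ and, for all test maps $\Psi$,
\[
\A(\one_U,\Psi)\ge\phi(x_0)^2\int_UG_w\Psi-\eps\Vol(U).
\]
\end{lem}

\begin{proof}
Let $\beta$ be the projection of $\tr B$ to $M$. Take $x_0$, with $\phi(x_0)>0$, to be a Lebesgue point of $v$, $\phi^2$, $\phi^2j_i$, $\phi^2j_i\cdot j_k$ and the absolutely continuous part of $\beta$, at which the singular part of $\beta$ has density zero. In this proof $C$ may depend on $x_0$, but not on $\eps$, $\Psi$ or the radius $r$ of $U$. Terms $o(1)$ tend to zero with $r$, uniformly in $\Psi$.

\emph{Rescaling.} Write $x=\exp_{x_0}(rz)$ with $z\in\B$. Let $y^r$ be the componentwise median of $v$ as a function of $z$, so that $y^r\to v(x_0)$. Replace $y$ by $y^r+ry$, divide test maps by $r$, and divide measures by $r^d\phi(x_0)^2$. We keep the same symbols for the rescaled objects. Test maps are now monotone and $2$-Lipschitz, and we may assume that $\Psi(0,0)=0$. The measure $\mu$ lies on the graph of $v^r=(v-y^r)/r$.

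Let $J$ be the $d\times N$ matrix with columns $J_i=j_i(x_0)$. Let $\jj_i$ be the density of $j_i\mu$ with respect to $dz$. Then $\jj_i\to J_i$ in $L^1(\B)$, and likewise the density of $(j_i\cdot j_k)\mu$ tends to $J_i\cdot J_k$. The measure $\beta$ tends in total variation to a multiple of $dz$. For $\psi$ compactly supported in $z$, \eqref{eq:law} becomes
\begin{equation}\label{eq:rescaled}
\Big|\int\jj_i\cdot(\nabla_z\psi)(z,v^r)\,dz+\sum_k\int\partial_{y_k}\psi\,dB_{ik}\Big|\le Cr\sup|\psi| .
\end{equation}
Define
\[
G\Psi=\sum_iJ_i\cdot\nabla_z\Psi_i+\sum_{i,k}(J_i\cdot J_k)\,\partial_{y_k}\Psi_i ,
\]
so that $|G\Psi|\le C$. Where $w-J^Tz$ is locally constant,
\begin{equation}\label{eq:sheet}
G\Psi(z,w(z))=\sum_iJ_i\cdot\nabla\big(\Psi_i(z,w(z))\big),
\end{equation}
and this is $G_w\Psi+o(1)$.

Choose $\chi\in C_c^\infty(\B)$ with $0\le\chi\le1$ and $\int_\B(1-\chi)\le\eps$. By \eqref{eq:mono}, $\A(\one_\B-\chi,\Psi)\ge-C\eps-o(1)$. So it suffices to find, for arbitrarily small $r$, a map $w=J^Tz+c(z)$, with $c$ piecewise constant, such that
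\begin{equation}\label{eq:goal}
\A(\chi,\Psi)\ge\int_\B G\Psi(z,w)\,dz-C\eps,\qquad r\int_\B|w|\,dz=o(1).
\end{equation}
In both cases below, the values of $w$ in the original variables are within $O(r)$ of $[-1,1]^N$, and hence lie in $Y$.

\emph{Case 1: $\operatorname{rank}J<d$.} Rotate so that every $J_i$ has last component zero. We shall stack parallel sheets in the direction $z_d$.

Let $\Psi^\delta$ be the mollification of $\Psi$ in $(z,y)$ at a scale $\delta<\dist(\supp\chi,\partial\B)$. Applying \eqref{eq:rescaled} to $\chi(\Psi_i-\Psi_i^\delta)$ gives
\[
|\A(\chi,\Psi-\Psi^\delta)|\le C\delta(1+\sup|\nabla\chi|).
\]
Fix $\delta$ so that this is at most $\eps$. Since $\Psi^\delta$ is monotone, \eqref{eq:mono} gives
\[
\A(\chi,\Psi^\delta)\ge\int\chi\,G\Psi^\delta(z,v^r)\,dz-o(1)=\iint G\Psi(z,J^Tz+c)\,\theta(z,c)\,dz\,dc-o(1).
\]
Here $\theta$ is the mollification of the image of $\chi\,dz$ under $z\mapsto(z,v^r(z))$, written in the coordinates $z$ and $c=y-J^Tz$. It is smooth, non-negative and compactly supported in $\B\times\R^N$, and it does not depend on $\Psi$. It satisfies
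\[
\int\theta\,dc\le1,\qquad\iint\theta=\int\chi,\qquad r\iint|c|\,\theta=o(1).
\]

Now fix a small $r$. Take a grid of cubes $Q=Q'\times I$, with $I$ an interval of the $z_d$-axis. Choose it so fine that the cubes which meet the $z$-projection of $\supp\theta$ lie in $\B$, and that $\theta$ differs by at most $\eps$ in $L^1$ from its averages $\theta_Q(c)$ over the cubes. Replacing $\theta$ by these averages costs $C\eps$. By \eqref{eq:sheet}, and as the $J_i$ are tangent to $Q'$,
\[
\int_{Q'}G\Psi(z,J^Tz+c)\,dz'=\int_{\partial Q'}\Psi(z,J^Tz+c)\cdot J^T\mathbf n .
\]
As functions of $(z_d,c)$, these integrals are bounded and Lipschitz uniformly in $\Psi$. We may therefore replace the measure $dz_d\,\theta_Q(c)\,dc$ by any measure that is close enough to it in the weak topology.

To do so, approximate $\theta_Q\,dc$ by finitely many atoms in its support with the same total mass, which is at most one. Cut $I$ into many equal intervals. In each of them, assign to every atom a subinterval of relative length equal to its mass. Let $c(z)$ be the location of that atom on the corresponding slab of $Q$. The part of $\B$ that is not assigned has volume at most $\eps$; put $c=0$ there. This gives \eqref{eq:goal}.

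\emph{Case 2: $\operatorname{rank}J=d$.} We first show that $v^r$ converges along a sequence. Let $\vartheta$ be smooth, bounded, non-decreasing and $1$-Lipschitz, with $\vartheta(0)=0$, and put $f_r=\vartheta(v^r_k)$. By \eqref{eq:rescaled}, $\dv(f_r\jj_i)$ is a measure bounded by $\beta$, up to a measure of total variation $O(r)$. Moreover
\[
J_i\cdot\nabla f_r=\dv(f_r\jj_i)+\dv\big(f_r(J_i-\jj_i)\big),
\]
and the $J_i$ span $\R^d$. By Lemma~\ref{lem:allard}, $(f_r)$ is precompact in $L^1(\B)$. Every limit is $L$-Lipschitz, with $L$ independent of $\vartheta$. Zero is a median of the limit, so the limit is bounded by $2L$. Choose $\vartheta$ to be the identity on $[-2L-1,2L+1]$. We conclude that, along a sequence $r\to0$, $v^r$ converges in measure to a Lipschitz map $\bar v$. Along a subsequence, $B$ converges vaguely on $\B\times\R^N$ to a finite measure $\bar B$. By \eqref{eq:schur}, the projection of $\bar B$ to $\B$ is at least $J^TJ\,dz$.

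Let $\zeta_R(y)=\zeta(y/R)$, where $0\le\zeta\le1$ is smooth, equals one on the unit ball and vanishes outside the ball of radius two. Use $\psi=\eta(z)y_k\zeta_R(y)$ in \eqref{eq:rescaled}, with $\eta\in C_c^\infty(\B)$. Let $r\to0$ and then $R\to\infty$. We obtain
\[
\int\eta\,J_i\cdot\nabla\bar v_k\,dz=\int\eta\,d\bar B_{ik}.
\]
Thus $(D\bar v)J$ is symmetric, and $(D\bar v)J\ge J^TJ$, almost everywhere. Let $J^+$ be a right inverse of $J$, and put $p=(J^+)^T\bar v$. Symmetry gives $D\bar v=J^T(Dp)^T$. Hence $J^T(Dp)^TJ$ is symmetric and at least $J^TJ$, so $Dp$ is symmetric and at least the identity. Consequently
\[
\bar v=y_0+J^T(z+\nabla\varphi)
\]
for a constant $y_0$ and a convex Lipschitz function $\varphi$ on $\B$.

Next, for $R>\sup|\bar v|+1$, \eqref{eq:mono} gives $\A(\chi,\Psi)\ge\A(\chi\zeta_R,\Psi)-o(1)$. Apply \eqref{eq:rescaled} to $\chi\zeta_R\Psi_i$. Since $|\Psi||\nabla\zeta_R|\le C$, the terms in which $\zeta_R$ is differentiated are at most
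\[
C\tr\bar B\big(\supp\chi\times\{R\le|y|\le2R\}\big)+o(1).
\]
Fix $R$ so that this is at most $\eps+o(1)$. Then
\begin{equation}\label{eq:case2}
\A(\chi,\Psi)\ge-\int\Psi(z,\bar v)\cdot J^T\nabla\chi\,dz-\eps-o(1).
\end{equation}

Approximate $\varphi$ by a maximum $\varphi'$ of finitely many supporting affine functions, with $\nabla\varphi'$ close to $\nabla\varphi$ in $L^1$. Put $w=y_0+J^T(z+\nabla\varphi')$; this map is bounded independently of $r$. We may replace $\bar v$ by $w$ in \eqref{eq:case2} at a cost of $\eps$. Integrate by parts on each polyhedral cell of $\varphi'$, using \eqref{eq:sheet}:
\[
-\int\Psi(z,w)\cdot J^T\nabla\chi\,dz=\int\chi\,G\Psi(z,w)\,dz+\sum_{\text{faces}}\int\chi\,\big(\Psi(z,w^+)-\Psi(z,w^-)\big)\cdot J^T\mathbf n .
\]
Here the unit normal $\mathbf n$ points to the side marked $+$. By convexity, the jump of $\nabla\varphi'$ is a positive multiple of $\mathbf n$, so $w^+-w^-$ is a positive multiple of $J^T\mathbf n$. The face terms are therefore non-negative by monotonicity, and \eqref{eq:goal} follows.
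\end{proof}

\begin{prop}[The bulk]\label{prop:bulk}
For every $\eps>0$ there are smooth maps $\rho_0:M\to[0,\infty)$ and $w:M\to Y$ with $\norm{\rho_0-\phi^2}_{L^1}+\int_E|w-v|\le\eps$ and the following property. The functional
\[
\mathcal L(\Psi)=\int\Psi(x,v)\cdot\nu+\int\Psi(x,w)\cdot\dv(\rho_0\nabla w)
\]
satisfies $\mathcal L(\Psi)\ge-\eps\Lip\Psi$ for all monotone Lipschitz maps $\Psi$.
\end{prop}

\begin{proof}
It suffices to obtain errors $C\eps$. By Vitali's theorem, we can choose finitely many disjoint balls $U_l$ as in Lemma~\ref{lem:local}, with centres $x_l$, such that $\fint_{U_l}|\phi^2-\phi(x_l)^2|\le\eps$ and the integral of $1+\phi^2+\phi^2\sum_i|j_i|$ over the rest of $E$ is at most $\eps$. Put $\rho_0=\phi(x_l)^2$ on $U_l$, and $\rho_0=0$, $w=0$ off the balls. By \eqref{eq:law}, Lemma~\ref{lem:local}, and \eqref{eq:mono} off the balls,
\[
\int\Psi(x,v)\cdot\nu=\A(1,\Psi)\ge\int\rho_0\,G_w\Psi-C\eps
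\]
for all test maps. For this $w$, the functions $G_w\Psi$ are bounded uniformly in $\Psi$. So, at a further cost of $\eps$, we may multiply $\rho_0$ by a cut-off compactly supported in the pieces where $w$ is smooth. We then make $w$ smooth by cutting it off away from $\supp\rho_0$. Integration by parts gives $\mathcal L(\Psi)\ge-C\eps$.

Finally, a monotone $1$-Lipschitz map is a uniform limit of smooth monotone $C$-Lipschitz maps. To see this, contract and mollify in $y$, and apply the heat semigroup in $x$.
\end{proof}

\subsection{A nonlocal model}
A \emph{coupling} is a finite measure $\gamma\ge0$ on $M\times M$ whose marginals have bounded densities. Write
\[
\En_{\rho,\gamma}(\eta)=\int\rho|\nabla\eta|^2+\int[\eta]^2\,d\gamma .
\]

\begin{prop}[Bulk and short couplings]\label{prop:nonlocal}
For every $\eps>0$ there are a smooth weight $\rho>0$, a coupling $\gamma$, a smooth map $W:M\to Y$ and constants $\tau_i$ such that
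\[
\norm{\rho-\phi^2}_{L^1}+\int_E|W-v|+\int\dist(a,b)^2\,d\gamma+\sum_i|\tau_i|\le\eps
\]
and, with $\nu_i'=(h_i-v_i-\tau_i)\sqrt\rho$, for all $i\le N$ and all smooth $\eta$,
\[
\En_{\rho,\gamma}(W_i)\le e_i+\eps,\qquad \En_{\rho,\gamma}(\eta)\ge2\int\nu_i'\eta-e_i-\eps .
\]
\end{prop}

\begin{proof}
It suffices to obtain errors $C\sqrt\eps$. Take $\rho_0$, $w$ and $\mathcal L$ from Proposition~\ref{prop:bulk}.

\emph{Step 1: vertical edges.} By \eqref{eq:law}, $\int\nu=0$. So $\mathcal L$ is an $\R^N$-valued measure on $M\times Y$ of total mass zero. Give the space of such measures the norm dual to the Lipschitz seminorm. Its continuous functionals are the Lipschitz maps modulo constants. Consider the convex cone generated by the measures $(y-y')(\delta_{(x,y)}-\delta_{(x,y')})$. A Lipschitz map is non-negative on this cone exactly when it is monotone. By the Hahn--Banach theorem and Proposition~\ref{prop:bulk}, $\mathcal L$ is at distance at most $\eps$ from the cone. So there are finitely many $c_l>0$, $x_l\in M$ and $y_l,y_l'\in Y$ such that
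\begin{equation}\label{eq:HB}
\Big|\mathcal L(\Psi)-\sum_lc_l(y_l-y_l')\cdot\big(\Psi(x_l,y_l)-\Psi(x_l,y_l')\big)\Big|\le2\eps\Lip\Psi
\end{equation}
for all Lipschitz maps $\Psi$.

Points have zero capacity. Hence there are a smooth map $W:M\to Y$, arbitrarily close to $w$ in $W^{1,2}$, and disjoint balls $U_l,U_l'$, arbitrarily small and close to $x_l$, such that $W=y_l$ on $U_l$ and $W=y_l'$ on $U_l'$. Let $\gamma_0$ be the sum over $l$ of $c_l$ times the normalised volume on $U_l\times U_l'$. We can arrange that $\int\dist^2d\gamma_0\le\eps$. Apply \eqref{eq:HB} to the map whose only non-zero component is $\Psi_i(x,y)=y_i$. It shows that
\begin{equation}\label{eq:ehat}
\hat e_i=\int\rho_0|\nabla w_i|^2+\int[W_i]^2\,d\gamma_0\qquad\text{satisfies}\qquad|\hat e_i-e_i|\le2\eps .
\end{equation}
Put $\rho=\rho_0+\delta$, where $\delta>0$ is so small that $\delta\int(1+|\nabla W|^2)\le\eps$. Choose $\tau_i$ so that $\int\nu_i'=0$. Since $\norm{\sqrt\rho-\phi}\le C\sqrt\eps$, both $|\tau_i|$ and $\norm{\nu_i'-\nu_i}_{L^1}$ are at most $C\sqrt\eps$.

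\emph{Step 2: absorbing the error.} The functional
\[
\mathcal R_i(\eta)=\int\nu_i'\eta-\int\rho_0\nabla w_i\cdot\nabla\eta-\int[W_i][\eta]\,d\gamma_0
\]
is integration against a bounded function of mean zero. Consider the metric
\[
d_W(a,b)=\big(\dist(a,b)^2+|W(a)-W(b)|^2\big)^{1/2}.
\]
A function that is $1$-Lipschitz for $d_W$ has the form $\psi(x,W(x))$, where $\psi$ is $1$-Lipschitz on $M\times Y$. After subtracting a constant, $|\psi|\le C$. We have $\int\phi|W-v|\le C\sqrt\eps$. So, if $W$ and the balls were chosen close enough in Step 1, comparison with \eqref{eq:HB} gives $|\mathcal R_i(\eta)|\le C\sqrt\eps$ for all such $\eta$.

By Kantorovich--Rubinstein duality \cite[Theorem 1.14]{villani}, there is a measure $\lambda_i\ge0$ on $M\times M$, whose marginals are the positive and negative parts of $\mathcal R_i$, with $\int d_W\,d\lambda_i\le C\sqrt\eps$. Choose $\delta'>0$ with $\delta'\lambda_i(M\times M)\le\sqrt\eps$, and put $\gamma_i=\lambda_i/(d_W+\delta')$. This is a coupling. Since $\mathcal R_i(\eta)=\int[\eta]\,d\lambda_i$, the Cauchy--Schwarz inequality gives
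\[
2|\mathcal R_i(\eta)|\le\int[\eta]^2\,d\gamma_i+C\sqrt\eps,\qquad\text{and also}\qquad\int d_W^2\,d\gamma_i\le C\sqrt\eps .
\]

Let $\gamma=\gamma_0+\gamma_1+\dots+\gamma_N$. The second inequality and \eqref{eq:ehat} give the required bounds on $\int\dist^2d\gamma$ and on $\En_{\rho,\gamma}(W_i)$. For the lower bound,
\[
2\int\nu_i'\eta=2\int\rho_0\nabla w_i\cdot\nabla\eta+2\int[W_i][\eta]\,d\gamma_0+2\mathcal R_i(\eta)\le\En_{\rho,\gamma}(\eta)+\hat e_i+C\sqrt\eps .\qedhere
\]
\end{proof}

\subsection{Replacing couplings by wires}
The next lemma is the only place where we need $d\ge3$.

\begin{lem}[Wires]\label{lem:wires}
Let $\rho>0$ and $W:M\to Y$ be smooth. Let $\gamma$ be a coupling supported in $\{\dist(a,b)\le\ell\}$, and let $0<\eps<1$. There are smooth maps $\rho'\ge\rho$ and $W':M\to Y$, with $\norm{W'-W}_{L^1}\le\eps$, such that for all $i$ and all smooth $\eta$,
\begin{align}
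\int\rho'|\nabla W_i'|^2&\le\En_{\rho,\gamma}(W_i)+\eps,\label{eq:wa}\\
\En_{\rho,\gamma}(\eta)&\le(1+\eps)\int\rho'|\nabla\eta|^2,\label{eq:wb}\\
\int(\rho'-\rho)\eta^2&\le C\int\dist(a,b)^2\eta(a)^2\,d\gamma+C(\ell^2+\eps)\int\rho'|\nabla\eta|^2+\eps\int\rho\eta^2 .\label{eq:wc}
\end{align}
Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
For a curve $\omega$ of length $L$ from $a$ to $b$, let $\varrho_\omega$ be $L$ times its arclength measure. Then
\begin{equation}\label{eq:curve}
(\eta(a)-\eta(b))^2\le\int|\nabla\eta|^2d\varrho_\omega,\qquad
\int\eta^2d\varrho_\omega\le2L^2\eta(a)^2+2L^2\int|\nabla\eta|^2d\varrho_\omega .
\end{equation}

\emph{A singular weight.} Partition $M$ into finitely many Borel cells $M_k$ of diameter at most $s$, where $s$ is small. Choose $p_k\in M_k$, and put $p(a)=p_k$ for $a\in M_k$. For each ordered pair $k\ne l$, join $p_k$ to $p_l$ by a smooth embedded arc $\omega_{kl}$ of length at most $2\dist(p_k,p_l)$. Since $d\ge3$, we can arrange by general position that the arcs meet one another, and the set $\{p_k\}$, only at their endpoints. Let $\omega_a$ be the shortest geodesic from $a$ to $p(a)$. Define
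\[
\varrho_*=\frac4\eps\int(\varrho_{\omega_a}+\varrho_{\omega_b})\,d\gamma,\qquad
\varrho=\varrho_*+\sum_{k\ne l}\gamma(M_k\times M_l)\,\varrho_{\omega_{kl}} .
\]
The measure $\varrho_*$ has mass $O(s^2/\eps)$. It has a bounded density outside any neighbourhood of $\{p_k\}$, because the marginals of $\gamma$ have bounded densities. Following the path $a,p(a),p(b),b$ and using \eqref{eq:curve}, we get
\begin{align}
\int[\eta]^2d\gamma&\le(1+\eps/2)\int|\nabla\eta|^2d\varrho,\label{eq:sing1}\\
\int\eta^2d\varrho&\le C\int\dist(a,b)^2\eta(a)^2d\gamma+\frac{Cs^2}\eps\int\big(\eta(a)^2+\eta(b)^2\big)d\gamma+C(\ell+s)^2\int|\nabla\eta|^2d\varrho .\label{eq:sing2}
\end{align}

\emph{The map $W'$.} First modify $W$ on very small balls, making it equal to $W(p_k)$ near each $p_k$. This multiplies its Lipschitz constant by a bounded factor and changes it arbitrarily little in $W^{1,2}$. Near $\omega_{kl}$, let $W_{kl}$ be a smooth function of the arclength parameter of the nearest point on the arc. Let it pass along the segment from $W(p_k)$ to $W(p_l)$, be constant near both ends, and otherwise be as close to affine as we wish. Then $W_{kl}=W$ near the endpoints.

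Arcs have zero capacity when $d\ge3$. So there are cut-offs $0\le\chi_{kl}\le1$, equal to one near $\omega_{kl}$, with arbitrarily thin supports and arbitrarily small Dirichlet energy. Put
\[
W'=W+\sum_{k\ne l}\chi_{kl}(W_{kl}-W).
\]
The summands have disjoint supports, which stay away from $\{p_k\}$. Hence $W'$ takes values in $Y$, is close to $W$ in $L^1$, and satisfies
\[
\int\rho|\nabla W_i'|^2+\int|\nabla W_i'|^2d\varrho\le\int\rho|\nabla W_i|^2+\sum_{k\ne l}\gamma(M_k\times M_l)\big(W_i(p_k)-W_i(p_l)\big)^2+O(s^2/\eps)+\eps/4 .
\]
For small $s$, the right-hand side is at most $\En_{\rho,\gamma}(W_i)+\eps/2$.

\emph{Smoothing.} Put $\rho'=\rho+e^{t\Delta}\varrho$. As $W'$ is smooth, \eqref{eq:wa} holds for small $t$. Apply \eqref{eq:sing1} and \eqref{eq:sing2} to $\eta_t=e^{t\Delta}\eta$. By \eqref{eq:BE},
\begin{align*}
\int|\nabla\eta_t|^2d\varrho&\le e^{2\kappa t}\int(\rho'-\rho)|\nabla\eta|^2,\\
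\int(\rho'-\rho)\eta^2&\le\int\eta_t^2\,d\varrho+2te^{2\kappa t}\int(\rho'-\rho)|\nabla\eta|^2 .
\end{align*}
In the integrals against $\gamma$ we can return from $\eta_t$ to $\eta$, since the marginals have bounded densities, $\norm{\eta_t-\eta}^2\le t\norm{\nabla\eta}^2$, and $\rho$ is bounded below. Taking first $s$ and then $t$ small gives \eqref{eq:wb} and \eqref{eq:wc}.
\end{proof}

\subsection{Approaching the operator in the limit}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: conditions \textup{(R)} and \textup{(L)}.} Fix $N$. Apply Proposition~\ref{prop:nonlocal} and then Lemma~\ref{lem:wires}, with $\eps\to0$. By \eqref{eq:wc} with $\eta=1$, we have $\rho'\to\phi^2$ in $L^1$, so $\sqrt{\rho'}\to\phi$ in $L^2$. The maps $W'$ are uniformly bounded and tend to $v$ in measure on $E$. Hence $\sqrt{\rho'}\,W_i'\to u_i$. By \eqref{eq:gs}, \eqref{eq:wa} and \eqref{eq:energy},
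\[
q_{\rho'}(\sqrt{\rho'}\,W_i')\le e_i+\int\phi v_i^2+o(1)=q(u_i)+o(1).
\]

Now let $f=\sqrt{\rho'}\,\eta$ be smooth. Applying \eqref{eq:wb} and the lower bound of Proposition~\ref{prop:nonlocal} to $\eta/(1+\eps)$ gives
\[
\int\rho'|\nabla\eta|^2\ge2\int\nu_i'\eta-e_i-o(1),
\]
uniformly in $\eta$. The function $b_i=h_i-\nu_i'/\sqrt{\rho'}$ is uniformly bounded, since $\rho\le\rho'$, and it tends to $v_i$ in measure on $E$. Using $\eta^2\ge2b_i\eta-b_i^2$ in the second term of \eqref{eq:gs}, we find
\[
q_{\rho'}(f)\ge2\ip{h_i}f-e_i-\int\sqrt{\rho'}\,b_i^2-o(1)=2\ip{h_i}f-q(u_i)-o(1).
\]
By density this holds for all $f$.

Let $N\to\infty$ and take a diagonal sequence. We obtain smooth weights $\rho_n=\phi_n^2$, with $\phi_n\to\phi$ in $L^2$, such that the operators $H_n=H_{\rho_n}\ge0$ satisfy (R) and (L). In (R) the approximations are $f_{n,i}=\phi_nW_{n,i}$, with $W_{n,i}$ smooth and $|W_{n,i}|\le2$. By Lemma~\ref{lem:criterion}, $R_n=(H_n+1)^{-1}$ tends strongly to $R=(H+1)^{-1}$.

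\emph{Step 2: condition \textup{(C)}.} Suppose that $R$ is compact. The operators $H_n$ may have extra low eigenvalues, and we remove them with a second family of wires.

Fix a large integer $K$. Partition $M$ into finitely many Borel cells $M_l$ of diameter at most $\ell\le K^{-2}$. Let $M_0$ be the union of the cells with $m(M_l)=0$. From now on $l$ runs over the other cells. Let $\Pi$ and $\Pi_n$ be the orthogonal projections onto the spans of the functions $\phi\one_{M_l}$ and $\phi_n\one_{M_l}$, respectively. As $\ell\to0$, $\Pi$ tends strongly to $\one_E$. So we can choose the partition with $\norm{(1-\Pi)u_i}\le1/K$ for $i\le K$. Since $\Pi_n\to\Pi$ in norm and $\Pi$ has finite rank, we can then choose $n=n(K)\ge K$ such that
\begin{equation}\label{eq:choice}
\norm{(R_n-R)\Pi_n}\le\frac1K,\qquad\int_{M_0}\rho_n\le\frac1{K^2},\qquad\norm{(1-\Pi_n)f_{n,i}}\le\frac2K\quad(i\le K).
\end{equation}
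Define the coupling
\[
d\gamma=\frac K2\sum_l\frac{\rho_n(a)\rho_n(b)}{\int_{M_l}\rho_n}\,\one_{M_l}(a)\one_{M_l}(b)\,da\,db .
\]
Its marginals are at most $K\rho_n/2$. For $f=\phi_n\eta$,
\begin{equation}\label{eq:variance}
\int[\eta]^2d\gamma+K\int_{M_0}f^2=K\norm{(1-\Pi_n)f}^2 .
\end{equation}
Apply Lemma~\ref{lem:wires} to $\rho_n$, $\gamma$ and $(W_{n,i})_{i\le K}$, with $\eps=K^{-3}$. Put $H_K'=H_{\rho'}+K\one_{M_0}$, and let $q_K'$ be its form.

To $f'=\sqrt{\rho'}\,\eta$ associate $f=\phi_n\eta$. By \eqref{eq:wb}, \eqref{eq:variance} and \eqref{eq:wc},
\begin{gather}
q_n(f)+K\norm{(1-\Pi_n)f}^2\le(1+K^{-3})\,q_K'(f'),\label{eq:up1}\\
\norm{f'-f}^2\le\int(\rho'-\rho_n)\eta^2\le CK^{-3}\big(\norm{f'}^2+q_K'(f')\big).\label{eq:up2}
\end{gather}
So $(H_K')$ inherits (L) from $(H_n)$. By \eqref{eq:wc} with $\eta=1$, we have $\int(\rho'-\rho_n)\le CK^{-3}$, and hence $K\int_{M_0}\rho'\to0$. Together with \eqref{eq:wa}, \eqref{eq:choice} and \eqref{eq:variance}, this shows that
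\[
\sqrt{\rho'}\,W_i'\to u_i,\qquad q_K'(\sqrt{\rho'}\,W_i')\le q_n(f_{n,i})+o(1)
\]
as $K\to\infty$. This is (R).

Finally, let $f_K'$ be weakly null with $q_K'(f_K')$ bounded, and let $f_K$ be the associated functions. By \eqref{eq:up1} and \eqref{eq:up2}, $q_n(f_K)$ is bounded, and $g_K=\Pi_nf_K$ satisfies $\norm{g_K-f_K'}\to0$. Thus $g_K$ is weakly null. By \eqref{eq:choice} and the compactness of $R$,
\[
\norm{g_K}^4=\ip{f_K}{g_K}^2\le\big(q_n(f_K)+\norm{f_K}^2\big)\ip{R_ng_K}{g_K}\le C\big(\ip{Rg_K}{g_K}+1/K\big)\to0 .
\]
This is (C).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Singular potentials and surfaces}\label{sec:last}

\subsection{Averaging a distributional potential}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Add a constant to $V$ so that $q_V\ge0$. Write $q_V(f)=\int_M|\nabla f|^2+\tilde V(f^2)$, where $\tilde V=V+\Sigma\,dA$. We use the same symbol $q_V$ for the closure.

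Let $Z_1,\dots,Z_k$ be smooth vector fields that span every tangent space of $X$. Let $\omega\in\R^k$ be random, with a smooth density supported in a small ball. Let $\Phi^\eps_\omega$ be the flow of $Z+\sum_a\omega_aZ_a$ at time $\eps$, where $Z=0$ if $M$ is closed. For small $\eps$ it maps $\overline M$ into $M$, and $\omega\mapsto\Phi^\eps_\omega(x)$ is a submersion. So $F\mapsto\Ex[F\circ\Phi^\eps_\omega]$ has a smooth kernel.

Let $N_\eps$ be the $\sqrt\eps$-neighbourhood of $\Gamma$. Cutting $\tilde V$ off very near $\Gamma$, we obtain a smooth function $V_\eps$, compactly supported in $M$, such that
\[
\int V_\eps F=\Ex\,\tilde V(F\circ\Phi^\eps_\omega)
\]
for smooth $F$ vanishing on the $\frac12\sqrt\eps$-neighbourhood of $\Gamma$. Define
\[
q_\eps(f)=\int_M|\nabla f|^2+(1-\sqrt\eps)\int_MV_\eps f^2
\]
on the functions in $W^{1,2}(M)$ that vanish on $N_\eps$. For $f\in\mathcal D$ we have $q_\eps(f)\to q_V(f)$. Since $\mathcal D$ is a core, this gives recovery sequences for all $f$ in the form domain.

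We have $\norm{\nabla(f\circ\Phi_\omega^\eps)}^2\le(1+C\eps)\norm{\nabla f}^2$. Hence, for small $\eps$,
\[
q_\eps(f)\ge(1-\sqrt\eps)\,\Ex\,q_V(f\circ\Phi^\eps_\omega)+\tfrac12\sqrt\eps\,\norm{\nabla f}^2 .
\]
This holds first for smooth functions, and then on the domain of $q_\eps$ by density and Fatou's lemma. So for each $f$ there is an $\omega$ such that $\tilde f=f\circ\Phi^\eps_\omega$ satisfies
\[
q_V(\tilde f)\le(1-\sqrt\eps)^{-1}q_\eps(f),\qquad
\norm{\tilde f-f}^2\le C\eps^2\norm{\nabla f}^2\le C\eps^{3/2}q_\eps(f).
\]
After we add $\norm f^2$ to all the forms, these inequalities give (L). They give (C) when the form domain of $q_V$ embeds compactly in $L^2$. By Lemma~\ref{lem:criterion}, the operators of $q_\eps$ converge as required.

It remains to restore the boundary conditions. Let $\Sigma_\tau$ be the smooth density of the averaged image of $\Sigma\,dA$ under $\Phi^\tau_\omega$. By transversality,
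\[
\Big|\int_M\Sigma_\tau f^2-\int_{\partial M\setminus\Gamma}\Sigma f^2\,dA\Big|\le C\sqrt\tau\,\norm f^2_{W^{1,2}} .
\]
So the operator of $q_\eps$ is a norm limit of Schr\"odinger operators with the fixed boundary conditions and potentials
\[
(1-\sqrt\eps)V_\eps-\Sigma_\tau+k\one_{N_\eps},
\]
where first $k\to\infty$ and then $\tau\to0$. Subtract the added constant and apply Proposition~\ref{prop:perforate}. If $M$ is closed and $V\ge0$, no constant is added and the potentials $(1-\sqrt\eps)V_\eps$ are non-negative.
\end{proof}

\subsection{Two channels cannot cross on a surface}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Take normal coordinates $(x_1,x_2)$ about an interior point of $M$. Consider the flat rectangles
\[
S_1=(-r_0,r_0)\times(-\pi/8,\pi/8),\qquad S_2=(-r_0,r_0)\times(3\pi/8,5\pi/8).
\]
For small $r_0$, the map $(r,\theta)\mapsto(r\cos\theta,r\sin\theta)$ is $1$-Lipschitz from each rectangle into $M$, and it is injective off $\{r=0\}$. The images $E_1$ and $E_2$ are a horizontal and a vertical double sector, which meet only at the origin. Let $\phi^2$ be the density of the image of $dr\,d\theta$. Composition with the inverse map, followed by multiplication by $\phi$, identifies $L^2(S_1\sqcup S_2)$ with $L^2(E_1\cup E_2)$.

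Let $H$ correspond to the Neumann Laplacian of $S_1\sqcup S_2$. It has compact resolvent and satisfies (P). It satisfies (S) because the map does not increase distances. Its kernel contains $h=\phi(\one_{E_1}-\one_{E_2})$.

Suppose that $H_n\to H$, where $H_n$ are Robin Laplacians on $\Omega_n$. Choose $c>0$ so that $\tilde q_n=q_n+c\norm\cdot^2\ge\norm\cdot^2$. The functions $f_n=c(H_n+c)^{-1}h$ tend to $h$ and satisfy $\tilde q_n(f_n)\le C_0$ for some $C_0$. They are continuous in $\Omega_n$ by elliptic regularity.

We claim that, for small fixed $a>0$ and all large $n$, the set $\{f_n>0\}$ contains a path crossing the square $[-a,a]^2$ from left to right. By symmetry, $\{f_n<0\}$ then contains a path crossing it from top to bottom. Two such paths must meet, which is a contradiction.

To prove the claim, choose a cut-off $\chi$ supported in the coordinate disc and equal to one near $\overline{E_1}$. Since $|x_2|\le|x_1|/2$ on $E_1$, we may require that $|x_2|<a$ on $\supp\chi\cap\{|x_1|\le a\}$. As $f_n^+\to\phi\one_{E_1}$, \eqref{eq:IMS} gives
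\[
\tilde q_n(\chi f_n^+)\le C_0+o(1).
\]
Suppose that there is no crossing for infinitely many $n$. Then no component of the open set $\{\chi f_n^+>0\}\subseteq\Omega_n$ meets both $\{x_1\le-a\}$ and $\{x_1\ge a\}$. Let $g_n$ be the restriction of $\chi f_n^+$ to the components that meet $\{x_1\le-a\}$. The form splits over components, so $\tilde q_n(g_n)\le C_0+o(1)$.

A weak limit $g$ of $(g_n)$ therefore has $q(g)\le C_0$. It equals $\phi$ on $E_1\cap\{x_1<-a\}$ and vanishes on $\{x_1>a\}$. Along each line $\theta=\mathrm{const}$ in $S_1$, the function $g/\phi$ thus falls from $1$ to $0$ within a length of at most $3a$. Hence $q(g)\ge\pi/(12a)$. Since $C_0$ does not depend on $a$, this is impossible for small $a$.
\end{proof}

\end{document}
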